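\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Integrable Lagrange Billiards via Angular Momenta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Takeuchi and Zhao
\cite{TZ} that the Lagrange problem, reflected at any combination of conic
sections focused at its two Kepler centers, is integrable in the plane, on the
sphere and in the hyperbolic plane. We consider the product of the angular
momenta about the two Kepler centers. The reflections leave this product
unchanged, and between reflections its time derivative is that of an explicit
function of the position. One computation of a few lines covers the three
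geometries, without projection, change of time or separation of variables.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a Riemannian surface, $U$ a force function which is smooth on an
open dense subset of $M$, and $\mathcal{B}\subset M$ a piecewise smooth curve.
In the mechanical billiard $(M,g,U,\mathcal{B})$, a particle obeys
\begin{equation}\label{eq: Newton}
\nabla_{\dot q}\dot q=\nabla U(q)
\end{equation}
until it meets the wall $\mathcal{B}$, where the normal component of its
velocity is reversed. The energy $E=\frac12 g(\dot q,\dot q)-U(q)$ stays
constant throughout.

Following \cite{TZ}, we call the billiard integrable when a second function of
$(q,\dot q)$, functionally independent of $E$, is constant along the solutions
of \eqref{eq: Newton} and unchanged by the reflections. Trajectories need not
be continued past a corner of $\mathcal{B}$ or a singularity of $U$.

The basic example is the free billiard in an ellipse, in the plane
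\cite{Birkhoff} or on a surface of constant curvature \cite{Veselov}. In the
plane, confocal walls remain integrable when a Hooke force is placed at their
center, see \cite{Pustovoitov}. For a Kepler force, Gallavotti and Jauslin
\cite{GJ} found an additional first integral when the wall is a line. Takeuchi
and Zhao \cite{TZconformal} then treated conic walls for the planar Kepler and
two-center problems.

All of these belong to one family. Take two points $Z_1,Z_2$ of the plane, the
unit sphere or the hyperbolic plane, not antipodal in the spherical case. Let
$Z_0$ be their midpoint and let $r_i$ be the distance of the particle from
$Z_i$. The \emph{Lagrange problem} has the force function
\begin{equation}\label{eq: U}
U=m_1\frac{C(r_1)}{S(r_1)}+m_2\frac{C(r_2)}{S(r_2)}
+f\,\frac{S(r_0)^2}{C(r_0)^2},\qquad m_1,m_2,f\in\R,
\end{equation}
where $(S(r),C(r))$ stands for $(r,1)$, $(\sin r,\cos r)$ or
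$(\sinh r,\cosh r)$ respectively. The \emph{confocal conic sections} are the
ellipses $r_1+r_2=\mathrm{const}$ and the branches of hyperbolae
$r_1-r_2=\mathrm{const}$. We also count a geodesic through $Z_1$ and $Z_2$
among them.

\begin{theorem}[Takeuchi--Zhao \cite{TZ}]\label{thm: main}
Let $M$ be the plane, the sphere or the hyperbolic plane, let $U$ be given by
\eqref{eq: U}, and let $\mathcal{B}$ be any combination of arcs of confocal
conic sections. Then the billiard $(M,g,U,\mathcal{B})$ is integrable.
\end{theorem}

The proof in \cite{TZ}, carried to higher dimensions in \cite{TZhigher}, rests
on projective dynamics. The hemispherical problem is matched with a planar one
by a central projection, a change of time and an affine change of metric. The
two laws of reflection are then compared by a computation, the resulting
integral is continued analytically to the whole sphere, and a parallel argument
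handles the hyperbolic plane. Another route is separation of variables. It is
used for Euclidean billiards in \cite{TZconformal}, \cite{TZKS}, and it is
available in constant curvature as well, see \cite{Killing}, \cite{KH} for the
flow and \cite{Jovanovic} for billiards with potentials. There one rewrites the
metric and the potentials in elliptic coordinates, and one has to account for
the points where these coordinates degenerate.

In this paper we do not transform the system. Let $L_1,L_2$ be the angular
momenta about $Z_1,Z_2$. The proof consists of three observations on their
product.
\begin{itemize}
\item Along the motion, $L_1L_2$ differs by a constant from a function of the
position. This is read off from the two torques.
\item The reflections preserve $L_1L_2$, because they exchange the two focal
directions up to sign.
\item As a quadratic form in the velocity, $L_1L_2$ is neither zero nor
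definite, so it is not proportional to the kinetic energy.
\end{itemize}
The argument is global and is the same for the three surfaces. It assumes only
the description of geodesics and of the covariant derivative in their standard
models.

The first integral that we obtain is not new, and the ideas have precedents.
For the Euclidean two-center problem, the expression of the integral through
$L_1L_2$ and its verification from the torques are classical; see \cite{EH},
\cite{AS}. The conservation of $L_1L_2$ in the free planar elliptic billiard is
classical too; see \cite{Lynch}. On the sphere and without walls, Borisov and
Mamaev \cite{BM} state an algebraic integral of the same shape as ours, and
remark that it is not easy to extract it from the separating coordinates.
Pinzari and Zhao \cite{PZ} relate the integral of Kepler billiards to that of
the two-center problem by the projective method. From Albouy \cite{Albouy} we
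borrow the idea of writing forces in $\R^3$ modulo the position vector. Our
contribution is to combine these ideas into a direct proof of the whole of
Theorem \ref{thm: main}.

The paper is arranged as follows. Section \ref{sec: model} fixes a common model
for the three surfaces. In Section \ref{sec: Lagrange} we derive the first
integral of the Lagrange problem. In Section \ref{sec: billiards} we treat the
reflections, prove Theorem \ref{thm: main} and write out some subcases.

\section{A Common Model for the Three Geometries}\label{sec: model}

Let $\kappa\in\{0,1,-1\}$ be the curvature, so that $S'=C$, $C'=-\kappa S$ and
$C^2+\kappa S^2=1$. We realize $M$ as the component through $(0,0,1)$ of
\[
\{q=(x,y,z)\in\R^3\mid \kappa(x^2+y^2)+z^2=1\},
\]
with the metric induced by $dx^2+dy^2+\kappa\,dz^2$. This is the plane $z=1$,
the unit sphere, or the hyperboloid model. In each case the vector $q$ is
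transverse to $T_qM$, and we have two standard facts:
\begin{itemize}
\item[(a)] The geodesic leaving $q$ with unit velocity $u$ is
$r\mapsto C(r)q+S(r)u$.
\item[(b)] Along a curve in $M$, the vector $\ddot q-\nabla_{\dot q}\dot q$ is a
multiple of $q$. Indeed it vanishes if $\kappa=0$, and $q$ is the normal to $M$
if $\kappa=\pm1$.
\end{itemize}

Let $2a$ be the distance from $Z_1$ to $Z_2$, and put $s=S(a)$, $c=C(a)$. After
an isometry we have
\[
Z_0=(0,0,1),\qquad Z_1=(s,0,c),\qquad Z_2=(-s,0,c).
\]
We write $\rho_i=S(r_i)$. Where $\rho_i\neq0$, the gradient $u_i=\nabla r_i$ is
the unit vector at $q$ pointing away from $Z_i$, so (a) gives
\begin{equation}\label{eq: center}
Z_i=C(r_i)\,q-\rho_i u_i,\qquad i=0,1,2.
\end{equation}

With $x_1=cx-sz$ and $x_2=cx+sz$ we also have
\begin{equation}\label{eq: distances}
C(r_0)=z,\qquad \rho_1^2=x_1^2+y^2,\qquad \rho_2^2=x_2^2+y^2.
\end{equation}
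Indeed, (a) applied at $Z_0$ gives $C(r_0)=z$ and $\rho_0^2=x^2+y^2$. The other
two formulas follow by applying the isometries
$(x,y,z)\mapsto(cx\mp sz,\;y,\;cz\pm\kappa sx)$ of $M$, which send $Z_1$,
respectively $Z_2$, to $Z_0$.

\section{Angular Momenta in the Lagrange Problem}\label{sec: Lagrange}

The angular momenta about the Kepler centers are
\begin{equation}\label{eq: L}
L_i=\det(Z_i,q,\dot q)=x_i\dot y-y\dot x_i,\qquad i=1,2.
\end{equation}
In all formulas, a term with zero coefficient is understood to be absent. The
function below is then smooth wherever $U$ is.

\begin{prop}\label{prop: flow}
The Lagrange problem has the first integral
\begin{equation}\label{eq: G}
G=L_1L_2-2sc\left(m_1\frac{x_1}{\rho_1}-m_2\frac{x_2}{\rho_2}\right)
+2fs^2\,\frac{y^2}{z^2}.
\end{equation}
\end{prop}

\begin{proof}
Since $(C/S)'=-1/S^2$ and $(S^2/C^2)'=2S/C^3$, we have
\[
\nabla U=-\frac{m_1}{\rho_1^2}\,u_1-\frac{m_2}{\rho_2^2}\,u_2
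+\frac{2f\rho_0}{z^3}\,u_0 .
\]
By \eqref{eq: center}, $\rho_iu_i\equiv-Z_i$ modulo $q$. Hence by (b) every
solution of \eqref{eq: Newton} satisfies
\begin{equation}\label{eq: motion}
\ddot q\equiv\nabla U\equiv
\frac{m_1}{\rho_1^3}\,Z_1+\frac{m_2}{\rho_2^3}\,Z_2-\frac{2f}{z^3}\,Z_0
\pmod{q}.
\end{equation}
By continuity this holds also where $\rho_0=0$.

We substitute \eqref{eq: motion} into $\dot L_i=\det(Z_i,q,\ddot q)$. As
$\det(Z_1,q,Z_2)=2scy$ and $\det(Z_1,q,Z_0)=-\det(Z_2,q,Z_0)=sy$, the torques
are
\[
\dot L_1=2sy\left(\frac{cm_2}{\rho_2^3}-\frac{f}{z^3}\right),\qquad
\dot L_2=-2sy\left(\frac{cm_1}{\rho_1^3}-\frac{f}{z^3}\right).
\]
Therefore
\[
\frac{d}{dt}(L_1L_2)
=-2sc\left(m_1\frac{yL_1}{\rho_1^3}-m_2\frac{yL_2}{\rho_2^3}\right)
+2fs\,\frac{y(L_1-L_2)}{z^3}.
\]
Each of the three fractions on the right is a time derivative. Indeed, from
\eqref{eq: distances}, \eqref{eq: L} and $L_1-L_2=2s(y\dot z-z\dot y)$, the
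quotient rule gives
\[
\frac{yL_i}{\rho_i^3}=-\frac{d}{dt}\,\frac{x_i}{\rho_i},\qquad
\frac{y(L_1-L_2)}{z^3}=-\frac{d}{dt}\,\frac{sy^2}{z^2}.
\]
Thus $\dot G=0$.
\end{proof}

\section{Lagrange Billiards with Confocal Walls}\label{sec: billiards}

\subsection{Reflection at Confocal Conic Sections}

Let $\omega(u,v)=\det(q,u,v)$, which is a non-zero alternating form on $T_qM$.
By \eqref{eq: center}, the angular momenta of a velocity $v\in T_qM$ are
$L_i=\rho_i\,\omega(u_i,v)$. So, where $\rho_1\rho_2\ne0$,
\begin{equation}\label{eq: product}
L_1L_2=\rho_1\rho_2\;\omega(u_1,v)\,\omega(u_2,v).
\end{equation}

\begin{prop}\label{prop: reflection}
The elastic reflection at any confocal conic section preserves $L_1L_2$.
\end{prop}

\begin{proof}
Suppose first that the wall lies in a geodesic through $Z_1$ and $Z_2$, which
we may take to be $y=0$. The reflection reverses $\dot y$, so both
$L_i=x_i\dot y$ change sign and their product is preserved. By the equality
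case of the triangle inequality, this covers the degenerate conics
$r_1+r_2=2a$, $r_1-r_2=\pm2a$ (for $a>0$) and, on the sphere,
$r_1+r_2=2\pi-2a$.

Now let $q$ lie on any other conic $r_1+\varepsilon r_2=\mathrm{const}$, with
$\varepsilon=\pm1$. Then $\rho_1\rho_2\neq0$ and $u_1+\varepsilon u_2\ne0$ at
$q$. Otherwise $q$ would be a center or the antipode of one, or the centers
would lie on opposite rays ($\varepsilon=1$) or on the same ray
($\varepsilon=-1$) from $q$, and in each case the constant would take one of
the degenerate values.

The gradient $u_1+\varepsilon u_2$ is normal to the wall. The vector
$u_1-\varepsilon u_2$ is orthogonal to it, as $u_1$ and $u_2$ have the same
length. The reflection $\sigma$ of $T_qM$ reverses the first vector and fixes
the second, so
\[
\sigma u_1=-\varepsilon u_2,\qquad \sigma u_2=-\varepsilon u_1 .
\]
Since $\sigma$ is an involution of determinant $-1$, we have
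$\omega(u,\sigma v)=-\omega(\sigma u,v)$, whence
\[
\omega(u_1,\sigma v)=\varepsilon\,\omega(u_2,v),\qquad
\omega(u_2,\sigma v)=\varepsilon\,\omega(u_1,v).
\]
The product \eqref{eq: product} is therefore the same for $v$ and $\sigma v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}
By Proposition \ref{prop: flow}, $G$ is constant between reflections. The
difference $G-L_1L_2$ depends on the position only, so by Proposition
\ref{prop: reflection} the reflection at every arc of $\mathcal{B}$ preserves
$G$.

It remains to show that $G$ and $E$ are independent. Fix a non-singular point
$q$ with $\rho_1\rho_2\ne0$, and write the quadratic form \eqref{eq: product}
as $g(Av,v)$ with $A$ self-adjoint. This form is not zero, but it vanishes at
$v=u_1$. So $A$ is not a scalar and has exactly two eigenlines. The gradients
of $E$ and $G$ with respect to $v$ are $v$ and $2Av$, which are linearly
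independent for $v$ off these two lines. Hence $dE\wedge dG\neq0$ on an open
dense set of full measure.
\end{proof}

\begin{remark}
In \cite{TZ} the walls are written as sections of quadratic cones. In our
coordinates these cones are
\[
\frac{x^2}{B^2}+\frac{y^2}{c^2B^2-s^2}=z^2,\qquad B>0,\quad cB\ne s.
\]
It is classical that this gives confocal conic sections in the sense used
here, and it can be checked as follows. Eliminating $y^2$ from
\eqref{eq: distances} and from the equation of $M$ gives, on such a section,
\[
\rho_{1,2}=|cBz\mp sx/B|\neq0,\qquad
(1+\kappa B^2)\,(c^2z^2+\kappa s^2x^2/B^2)=1 .
\]
As $C(r_{1,2})=cz\pm\kappa sx$, the addition formula for $S$ yields
$|S(r_1+\varepsilon r_2)|=2B/|1+\kappa B^2|$, where $\varepsilon$ is the product
of the signs of $cBz-sx/B$ and $cBz+sx/B$. Thus $r_1+\varepsilon r_2$ is
constant on each component.
\end{remark}

\subsection{The First Integral in Some Subcases}

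\subsubsection{Free billiards}
For $m_1=m_2=f=0$ the integral is $G=L_1L_2$ on each of the three surfaces.

\subsubsection{Hooke billiards}
For $m_1=m_2=0$ we obtain
\[
G=c^2(x\dot y-y\dot x)^2
-s^2\left((z\dot y-y\dot z)^2-2f\,\frac{y^2}{z^2}\right).
\]
In the plane, this combines the squared angular momentum about the Hooke center
with the energy of the oscillation perpendicular to the focal axis.

\subsubsection{Kepler billiards}
For $m_2=f=0$ in the plane we have $L_2=L_1+2a\dot y$, and
\[
G=L_1^2+2a\left(L_1\dot y-m_1\frac{x-a}{r_1}\right).
\]
The bracket is the component of the Laplace--Runge--Lenz vector along the focal
axis. When the wall is the line $r_1=r_2$, this is the integral of \cite{GJ}.

\subsubsection{Two-center billiards}
For $f=0$, let $\varphi_1,\varphi_2$ be the angles of the geodesic triangle
$Z_1Z_2q$ at $Z_1,Z_2$. Then $\cos\varphi_1=-x_1/\rho_1$ and
$\cos\varphi_2=x_2/\rho_2$, so on each of the three surfaces
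\[
G=L_1L_2+S(2a)\,(m_1\cos\varphi_1+m_2\cos\varphi_2).
\]

\end{document}
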